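\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\DD{{\mathbb D}}
\def\Acal{{\mathcal A}}
\def\Lcal{{\mathcal L}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Xcal{{\mathcal X}}
\def\Zcal{{\mathcal Z}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\title{Lagrangian surfaces beyond Schoen's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two new three--dimensional components of the moduli space of
surfaces of general type, with $(q,p_g,K^2)=(4,6,24)$ and $(4,7,32)$. The
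surfaces have no irrational pencil of genus $\ge2$, and their Albanese map is a
Lagrangian immersion. Their canonical map has degree $2$ onto a canonical
surface, which in the first case is a complete intersection of type $(2,2,3)$
with $44$ nodes. We also show that the reducible surface used by Schoen is not
smoothable in any genus $g\ge3$, which answers a question of Ciliberto, Mendes
Lopes and Roulleau.
\end{abstract}
\maketitle

\section*{Introduction}

For a smooth complex projective surface $S$, cup product gives maps
\[
\varphi_S:\wedge^2H^0(S,\Omega_S)\to H^0(S,K_S),\qquad
\psi_S:\wedge^2H^1(S,\CC)\to H^2(S,\CC).
\]
Call $S$ \emph{non--fibred} if it has no irrational pencil of genus $\ge2$. By
the theorem of Castelnuovo and De Franchis, this means that $\ker\varphi_S$
contains no element of rank $2$. For $q\ge2$ it implies $p_g\ge 2q-3$.

Few non--fibred surfaces with $\ker\varphi_S\ne0$ are known (see
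\cite{BNP,BPS,BT}). The most striking ones are due to Schoen \cite{Schoen}. They
have $q=4$, $p_g=5$, $K^2=16$, and $\ker\varphi_S$ is spanned by a symplectic
form on the Albanese variety. The equality $p_g=2q-3$ is now known to be
impossible for non--fibred surfaces with $q\ge5$ (see \cite{DL,MPP5}). For the
next invariants, $q=4$ and $p_g=6$, the only non--fibred minimal surfaces
available so far are, to our knowledge, the symmetric squares of curves of genus
$4$.

Schoen starts from a smooth curve $C$ of genus $g=2$ in an abelian surface $B$.
He glues $B$ to $C\times C$ by identifying $C$ with the diagonal, and smooths the
result. The glued surface is $d$--semistable for every $g\ge2$. Ciliberto, Mendes
Lopes and Roulleau \cite[\S2]{CMR} asked whether it is smoothable for $g\ge3$.
They observed that a smoothing for $g=3$ would give either a new surface with
$\ker\varphi_S\neq0$, or a counterexample to Debarre's conjecture on the surfaces
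for which $\varphi_S$ is an isomorphism (see \cite{MPP}). The answer is negative.

\begin{thmA}[Theorem \ref{thm:no}]
For $g\ge3$ the surface $B\cup(C\times C)$ is never smoothable.
\end{thmA}

Debarre's conjecture thus remains open. The new surfaces that the question was
aiming at do exist, however. One keeps $g=2$ and glues several abelian surfaces
to $C\times C$, along the graphs of suitable automorphisms.

\begin{thmB}[Theorems \ref{thm:exist} and \ref{thm:can}]
For $k=1,2,3$ there are smooth non--fibred surfaces $S$, with $K_S$ ample and
$q=4$, whose Albanese map is a Lagrangian immersion and whose invariants are
\[
\begin{array}{c|ccccc}
k&p_g&K^2&\dim\ker\psi_S&m&\mu\\ \hline
1&5&16&6&4&40\\
2&6&24&5&3&44\\
3&7&32&5&3&48
\end{array}
\]
Here the Kuranishi space of $S$ is smooth of dimension $m$. The canonical map of
$S$ is a finite morphism of degree $2$, which factors through a surface $Y$ with
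$p_g(Y)=p_g(S)$ and $\mu$ nodes. For $k=2$, the surface $Y$ is canonically
embedded in $\PP^5$ as a complete intersection of two quadrics and a cubic.
\end{thmB}

The case $k=1$ is that of \cite{Schoen} and \cite{CMR} (see also \cite{RRS}).
The other two families are new. They are not \'etale covers of Schoen surfaces,
and they are not covered by the bidisk although $K^2=8\chi$
(Corollary \ref{cor:new}). Both belong to the rare second case of Beauville's
theorem on the canonical map \cite[Th.~3.1]{Be1}. For $k=2$ the number of nodes
is one less than Miyaoka's upper bound \cite{Mi}. For $k=3$ the values of $q$,
$p_g$, $K^2$ and $\mu$ are those of the double covers of Schoen surfaces studied
in \cite{Be2}, but the cohomology ring is different.

Schoen's proof uses semiregularity, and the one in \cite{CMR} is a count of
parameters. Our new surfaces have more moduli than such a count predicts, so we
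use the symplectic form instead. Voisin \cite{Vo} showed that the obstructions
to deforming a smooth Lagrangian subvariety are topological, and Lehn \cite{Le}
treated locally trivial deformations in the normal crossing case. We adapt this
idea to deformations which smooth the double curves. The local deformations we
use belong to the theory of Sevenheck and van Straten \cite{SvS}. The procedure
is a holomorphic analogue of the connected sum of special Lagrangians (see
\cite{Jo}). To study the canonical map we borrow the twisted dualizing sheaf of
\cite[\S3]{CMR}.

Section \ref{sec:prel} contains preliminary material. We prove Theorem A in
\S\ref{sec:no}, the smoothing criterion in \S\ref{sec:smooth}, and Theorem B in
\S\ref{sec:new}.

\subsection*{Notation}
We work over $\CC$, and cohomology has complex coefficients unless stated
otherwise. We write $\DD$ for a disc with coordinate $t$, which we shrink freely.
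The \emph{support} of $u\in\wedge^2E$ is the smallest subspace $U\subseteq E$
with $u\in\wedge^2U$, and its dimension is the \emph{rank} of $u$. An
\emph{immersion} is a morphism which is an embedding locally on the source. An
immersion of a reduced surface in a fourfold with a holomorphic symplectic form
$\sigma$ is \emph{Lagrangian} if $\sigma$ pulls back to zero on the smooth locus.

\section{Preliminaries}\label{sec:prel}

\subsection{Normal crossing surfaces}
In this paper a \emph{normal crossing surface} is a connected projective surface
$V=V_0\cup\dots\cup V_k$ with smooth components, whose singular locus is a
disjoint union of smooth irreducible \emph{double curves} $D$, along each of
which two components cross transversally. We allow $V$ to be smooth. Its smooth
locus is denoted by $V^\circ$.

Compare the Mayer--Vietoris sequence
\[
\textstyle\bigoplus H^0(D)\to H^1(V)\to\bigoplus H^1(V_i)\xrightarrow{\,r\,}
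\bigoplus H^1(D)\to H^2(V)\to\bigoplus H^2(V_i)
\]
with the one for the structure sheaves. Since $r$ respects the Hodge
decomposition,
\begin{equation}\label{eq:DB}
H^1(V,\CC)\to H^1(V,\Ocal_V)\quad\text{is surjective.}
\end{equation}
For all the surfaces we consider, $r$ is surjective, and therefore
\begin{equation}\label{eq:inj}
\textstyle H^2(V)\to\bigoplus H^2(V_i)\quad\text{is injective.}
\end{equation}

A \emph{smoothing} of $V$ is a proper flat family $\Xcal\to\DD$ with smooth
total space, central fibre $X_0=V$, and smooth fibres $X_t$ for $t\ne0$. As in
\cite{CMR}, $V$ is \emph{smoothable} if it has a projective smoothing. Since
$H^*(V)=H^*(\Xcal)$, there is a restriction map $H^*(V)\to H^*(X_t)$.

\begin{lem}\label{lem:top}
Assume that the double curves of $V$ are $D_i=V_0\cap V_i$, for $1\le i\le k$.
Let $\Xcal$ be a smoothing and set $\ell_i=c_1(\Ocal_\Xcal(V_i))|_V$. For
$t\ne0$ the map $H^1(V)\to H^1(X_t)$ is an isomorphism, and
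$\ell_1,\dots,\ell_k$ is a basis of the kernel of $H^2(V)\to H^2(X_t)$.
\end{lem}

\begin{proof}
The class $\ell_i$ restricts to $D_i$ on $V_0$, to $-D_i$ on $V_i$, and to zero
on the other components and on $X_t$. So the $\ell_i$ are independent elements
of the kernel. The collapsing map $X_t\to V$ of \cite{Cl} is a homeomorphism over
$V^\circ$ and an oriented circle bundle over each $D_i$. Its Leray spectral
sequence gives an exact sequence
\[
0\to H^1(V)\to H^1(X_t)\to\CC^k\to H^2(V)\to H^2(X_t),
\]
and both assertions follow.
\end{proof}

\subsection{Symplectic tori}

\begin{lem}\label{lem:tori}
Let $A$ be a complex torus of dimension $4$ with a holomorphic symplectic form
$\sigma$. Let $\zeta\in H^{2,2}(A)$ and $\xi\in H^{1,1}(A)$ satisfy
$\sigma\wedge\zeta=\xi\wedge\zeta=0$. Then there is a deformation
$\Acal\to\DD$ of $A$, with a relative symplectic form, whose class on $A_t$ is
\[
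\sigma_t=\sigma+t\xi+t^2\tau,\qquad\text{with}\quad\tau\in H^{0,2}(A),\quad
\tau\wedge\zeta=0.
\]
Contraction with $\sigma$ sends its Kodaira--Spencer class to $\xi$.
\end{lem}

\begin{proof}
Let $H^1(A,T_A)=\operatorname{Hom}(H^{1,0},H^{0,1})$ act on $H^*(A)$ by
derivations vanishing on $H^{0,1}$. As $\sigma$ is nondegenerate, there is a
unique $v$ in this space with $v(\sigma)=\xi$. Applying $v$ to
$\sigma\wedge\zeta=0$ gives $\sigma\wedge v(\zeta)=0$. Multiplication by $\sigma$
is an isomorphism $H^{1,3}\to H^{3,3}$, so $v(\zeta)=0$. Hence the ring
automorphism $e^{tv}$ fixes $\zeta$. Define $A_t$ by
$H^{1,0}(A_t)=e^{tv}H^{1,0}(A)$, and put $\sigma_t=e^{tv}\sigma$.
\end{proof}

\subsection{Deformations of smooth Lagrangians}\label{ssec:lag}
Let $\Mcal\to\DD$ be a differentiably trivial deformation of a complex manifold
$M$, with a relative holomorphic symplectic form $\sigma_t$, and set
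$\sigma=\sigma_0$. Put $R_n=\CC[t]/(t^{n+1})$ and let $M_n$ be the restriction of
$\Mcal$ to $R_n$. All differential forms below are relative ones.

Let $Z\subset M$ be a locally closed Lagrangian submanifold and let
$Z_n\subset M_n$ be a Lagrangian deformation of it. Two local liftings of $Z_n$
to $M_{n+1}$ differ by $t^{n+1}\nu$, where $\nu$ is a normal vector field. We
identify $\nu$ with the $1$--form $\nu\ip\sigma$ on $Z$. By Cartan's formula,
moving a lifting by $t^{n+1}\nu$ changes the restriction of $\sigma_t$ by
$t^{n+1}d(\nu\ip\sigma)$. So Lagrangian liftings $Z_\alpha$ exist locally, by
the Poincar\'e lemma, and their differences form a cocycle
$\kappa=(\kappa_{\alpha\beta})$ of closed $1$--forms. Let
$\delta\kappa\in H^2(Z)$ be its coboundary for the sequence
$0\to\CC\to\Ocal_Z\to d\Ocal_Z\to0$.

The next lemma is a \v Cech version of the key computation of \cite{Vo}. Note
that $Z$ need not be compact.

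\begin{lem}\label{lem:cech}
In $H^2(Z)\otimes R_{n+1}$ one has $t^{n+1}\delta\kappa=\pm[\sigma_t]|_Z$.
\end{lem}

\begin{proof}
Work with germs along the members of a sufficiently fine good cover of $Z$. By
the relative Poincar\'e lemma, $\sigma_t=d\lambda_\alpha$, where the coefficients
of $\lambda_\alpha$ lie in the ideal of $Z_\alpha$. Write
$\lambda_\alpha-\lambda_\beta=dF_{\alpha\beta}$. The function $F_{\alpha\beta}$
is constant on $Z_n$, and we may assume that it vanishes there.

The restriction of $F_{\alpha\beta}$ to a lifting of $Z_n$ is then
$t^{n+1}h_{\alpha\beta}$, with $h_{\alpha\beta}$ a function on $Z$. This
function does not depend on the lifting, because the coefficients of
$dF_{\alpha\beta}$ vanish along $Z$. Restricting to $Z_\beta$ gives
\[
t^{n+1}dh_{\alpha\beta}=\lambda_\alpha|_{Z_\beta}=\pm t^{n+1}\kappa_{\alpha\beta}.
\]
The constants $F_{\alpha\beta}+F_{\beta\gamma}+F_{\gamma\alpha}\in R_{n+1}$
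represent $\pm[\sigma_t]|_Z$. They are equal to
$t^{n+1}(h_{\alpha\beta}+h_{\beta\gamma}+h_{\gamma\alpha})$, so they also
represent $\pm t^{n+1}\delta\kappa$.
\end{proof}

\section{Schoen's degeneration in higher genus}\label{sec:no}

Let $C$ be a smooth curve of genus $g\ge2$ in an abelian surface $B$. Let
$V=(C\times C)\cup B$, where the diagonal $\Delta$ is identified with
$C\subset B$. The two projections $C\times C\to C\subset B$, together with the
identity of $B$, define morphisms $p_1,p_2:V\to B$.

\begin{thm}\label{thm:no}
If $g\ge3$, then $V$ is not smoothable.
\end{thm}

\begin{proof}
Suppose that $\Xcal$ is a projective smoothing. We shall show that $p_1$ deforms
to a map of degree one from $X_t$ to a complex torus.

Since $C$ is ample, $H=H^1(B)$ is a nondegenerate subspace of $H^1(C)$. Let $P$
be its orthogonal complement, which has dimension $2g-4$. By Mayer--Vietoris,
\eqref{eq:inj} holds and
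\[
H^1(V)=\{(\alpha,\beta)\in H^1(C)^{\oplus2}:\alpha+\beta\in H\}
=H_1\oplus H_2\oplus P',
\]
where $H_i=p_i^*H$ and $P'=\{(\alpha,-\alpha):\alpha\in P\}$. By Lemma
\ref{lem:top} we may identify this space with $H^1(X_t)$, so that $q(X_t)=g+2$.
By the same lemma, $T=\ker\psi_{X_t}$ does not depend on $t\neq0$. It consists
of the $u\in\wedge^2H^1(V)$ which restrict to $c\Delta$ on $C\times C$ and to
$-cC$ on $B$, for some number $c=c(u)$.

Consider the map from $\wedge^2H^1(V)$ to the K\"unneth summand
$H^1(C)\otimes H^1(C)$ of $H^2(C\times C)$. It kills $\wedge^2H_1$ and
$\wedge^2H_2$. It embeds
\[
H_1\otimes H_2,\qquad H_1\otimes P',\qquad P'\otimes H_2,\qquad\wedge^2P'
\]
in $H\otimes H$, $H\otimes P$, $P\otimes H$, $P\otimes P$ respectively. The
corresponding component of $\Delta$ is the sum of two nondegenerate tensors, one
in $H\otimes H$ and one in $P\otimes P$. Hence every $u\in T$ can be written as
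$u=u'+u''$, with $u'\in\wedge^2(H_1\oplus H_2)$ and $u''\in\wedge^2P'$.
Moreover:
\begin{enumerate}
\item[(a)] if $c(u)\ne0$, then $u''$ has rank $2g-4$;
\item[(b)] if $c(u)=0$, then $u\in\wedge^2H_1\oplus\wedge^2H_2$, and restriction
to $B$ shows that $u=p_1^*\eta-p_2^*\eta$ for some $\eta\in\wedge^2H$.
\end{enumerate}

Let $\omega\ne0$ be a holomorphic $2$--form on $B$. Then
$\sigma=p_1^*\omega-p_2^*\omega$ is an element of $T$ of rank $4$, and it has
type $(2,0)$ for the Hodge structure of $V$. The monodromy on $H^1(X_t)$ is
trivial, and specialization is a morphism of mixed Hodge structures
\cite{Cl,St}. So the Hodge decomposition of $H^1(X_t)$ tends to that of $H^1(V)$
as $t\to0$. Let $u_t$ be the $(2,0)$--component of $\sigma$ for the Hodge
structure of $X_t$. Then $u_t\to\sigma$, and $u_t\in T$ because $T$ is a Hodge
substructure of $\wedge^2H^1(X_t)$.

Fix a small $t\neq0$. Then $u_t'$ has rank at least $4$. On the other hand, the
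support of $u_t$ lies in $H^{1,0}(X_t)$, so $u_t$ has rank at most $g+2$. In case
(a) we would get $4+(2g-4)\le g+2$, which is false for $g\ge3$.

Thus $u_t=p_1^*\eta-p_2^*\eta$ with $\eta\ne0$. Let $U\subseteq H$ be the support
of $\eta$. The support of $u_t$ is $p_1^*U\oplus p_2^*U$, hence
$p_1^*U\subseteq H^{1,0}(X_t)$. It follows that $U\cap\overline U=0$. As
$\dim U\ge2$, we have $H=U\oplus\overline U$, and so $H_1$ is a Hodge
substructure of $H^1(X_t)$.

There are therefore a structure of complex torus $B_t$ on the real torus $B$ and
a holomorphic map $X_t\to B_t$ which induces $p_1^*$ on $H^1(B,\ZZ)$. Since
$X_t$ is homologous to $V$ in $\Xcal$, the degree of this map is the sum of the
degrees of $p_1$ on $B$ and on $C\times C$, namely $1$. So $X_t$ is bimeromorphic
to $B_t$, which contradicts $q(X_t)=g+2$.
\end{proof}

\section{Smoothing Lagrangian surfaces}\label{sec:smooth}

\begin{prop}\label{prop:smooth}
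Let $V$ be a normal crossing surface satisfying \eqref{eq:inj}, and let
$f:V\to(A,\sigma)$ be a Lagrangian immersion in a symplectic complex torus of
dimension $4$. Let $\xi\in H^{1,1}(A)$ be such that
\[
f^*\xi|_{V^\circ}=0\qquad\text{and}\qquad
f^*\xi\cdot D\ne0\ \text{ for every double curve }D.
\]
Then Lemma \ref{lem:tori} applies to $\xi$ and $\zeta=f_*[V]$. There are a
smoothing $\Xcal$ of $V$ and a morphism $\Xcal\to\Acal$ over $\DD$ which extends
$f$ and restricts to Lagrangian immersions $f_t:X_t\to(A_t,\sigma_t)$.

If $V$ has an involution $\iota$ with $f\circ\iota=-f$, then $\Xcal$ can be
chosen so that $\iota$ extends to it, with $f_t\circ\iota=-f_t$.
\end{prop}

We keep these hypotheses throughout the section. Since $V$ is compact, $f$
factors as a closed embedding $V\subset M$ followed by a local biholomorphism
$M\to A$. The germ of $M$ along $V$ is unique, so we may assume that $\iota$, if
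given, acts on $M$.

Let $D$ be a double curve and let $V^+,V^-$ be the components through it. Near
any point of $D$ there are coordinates on $M$ in which
\begin{equation}\label{eq:model}
\sigma=dx\wedge dy+dz\wedge dw,\qquad V^+=\{y=w=0\},\qquad V^-=\{x=w=0\}.
\end{equation}
Indeed, identify $M$ locally with the cotangent bundle of $V^+$, in such a way
that $V^-$ is transverse to the fibres. Then $V^-$ is the graph of $dF$, where
$F$ has $D$ as a nondegenerate critical manifold. By the Morse lemma we may take
$F=x^2/2$, so that $V^-=\{y=x,\ w=0\}$. It remains to replace $x$ by $x-y$.

Let $s$ be the local meromorphic function on $V$ which is equal to $x$ on $V^+$
and to $1/y$ on $V^-$. The form $\sigma$ induces a perfect pairing between
$N_{D|V^+}$ and $N_{D|V^-}$, which in the coordinates \eqref{eq:model} is
$dx\otimes dy$. So another choice of such coordinates multiplies $s$ by a unit of
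$\Ocal_V$. The functions $s$, together with the function $1$ off $D$, therefore
define a line bundle $L_D$ on $V$. It restricts to $\Ocal(D)$ on $V^+$, to
$\Ocal(-D)$ on $V^-$, and is trivial on the other components. In particular the
self--intersections of $D$ in $V^+$ and $V^-$ are opposite.

\begin{lem}\label{lem:ker}
The kernel of $H^2(V)\to H^2(V^\circ)$ is spanned by the classes $c_1(L_D)$.
\end{lem}

\begin{proof}
By the Gysin sequence, a class $u$ in the kernel restricts on each component to a
combination of double curves. These curves are disjoint, so the case $u=f^*\xi$
shows that their self--intersections are non--zero. For arbitrary $u$, computing
$u\cdot D$ on $V^+$ and on $V^-$ now shows that the two coefficients of $D$ are
opposite. We conclude by \eqref{eq:inj}.
\end{proof}

Let $j:V^\circ\to V$ be the inclusion. Let $\Zcal\subset j_*\Omega_{V^\circ}$ be
the sheaf on $V$ whose local sections are the forms
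\[
dh+c\,d\log s,\qquad h\in\Ocal_V,\quad c\in\CC .
\]
On $V^\circ$ it is the sheaf of closed $1$--forms.

\begin{lem}\label{lem:obs}
The map $H^1(V,\Zcal)\to H^2(V^\circ)$, $\kappa\mapsto\delta(\kappa|_{V^\circ})$,
is injective.
\end{lem}

\begin{proof}
There are exact sequences
\[
\textstyle 0\to\CC\to\Ocal_V\to d\Ocal_V\to0,\qquad
0\to d\Ocal_V\to\Zcal\to\bigoplus\CC_D\to0,
\]
where the last map is the residue on $V^+$. Let $\kappa$ be in the kernel. Up to
a non--zero constant, its image in $H^1(D,\CC)$ is the residue along
$D\subset V^+$ of the class $\delta(\kappa|_{V^\circ})$, so this image is zero.
Thus $\kappa$ comes from some $\kappa'\in H^1(V,d\Ocal_V)$.

By \eqref{eq:DB}, the space $H^1(V,d\Ocal_V)$ embeds in $H^2(V)$. By Lemma
\ref{lem:ker}, the image of $\kappa'$ there is a combination of the $c_1(L_D)$.
The coboundary of $1\in H^0(D,\CC)$ in $H^1(V,d\Ocal_V)$ is the class of
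$d\log(s_\alpha/s_\beta)$, whose image is $\pm2\pi i\,c_1(L_D)$. So $\kappa'$
comes from $\bigoplus H^0(D,\CC)$, and $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Clearly $\sigma\wedge\zeta=0$. By Lemma \ref{lem:ker}, $f^*\xi$ is a combination
of the $c_1(L_D)$. Each of these pushes forward to $f_*[D]-f_*[D]=0$, so
$\xi\wedge\zeta=0$. Let $\Acal$ and $\sigma_t=\sigma+t\xi+t^2\tau$ be given by
Lemma \ref{lem:tori}. Since $\tau\wedge\bar\tau\wedge\zeta=0$, the
antiholomorphic form $\tau$ vanishes on every component of $V$. Hence
\begin{equation}\label{eq:van}
[\sigma_t]|_{V^\circ}=0.
\end{equation}
Pulling back the complex structures $A_t$ to $M$, we obtain a family
$\Mcal\to\DD$ as in \S\ref{ssec:lag}, with a local biholomorphism
$\Mcal\to\Acal$.

Call a flat deformation $W_n\subset M_n$ of $V$ \emph{admissible} if it is
Lagrangian along $V^\circ$ and, near every point of a double curve, it has
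equations
\begin{equation}\label{eq:adm}
xy=\epsilon,\qquad w=0,\qquad\text{with }\epsilon\in tR_n.
\end{equation}
Here $(x,y,z,w)$ are coordinates on $M_n$ over $R_n$ which reduce to coordinates
as in \eqref{eq:model} and satisfy $\sigma_t=dx\wedge dy+dz\wedge dw$.

\smallskip
\emph{Step 1. An admissible $W_n$ has local admissible liftings to $M_{n+1}$, and
these form a torsor under $\Zcal$.}

On $V^\circ$ this was seen in \S\ref{ssec:lag}. Near a double curve, lift the
coordinates arbitrarily. Then $\sigma_t$ differs from the standard form by
$t^{n+1}d\lambda$ for some $1$--form $\lambda$. We remove this term by moving the
coordinates along $t^{n+1}$ times the vector field dual to $\lambda$. Any lifting
of $\epsilon$ now gives an admissible lifting.

The other flat liftings are
\[
xy=\epsilon+t^{n+1}a,\qquad w=t^{n+1}b,\qquad\text{with }a,b\in\Ocal_V.
\]
Up to sign, the corresponding $1$--form on $V^\circ$ is $a\,d\log s+b\,dz$, and
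it determines $a$ and $b$. If the new lifting is admissible, this form is closed.
Then $\partial_za=x\partial_xb$ on $V^+$, so $a$ has a constant value $c$ along
$D$. The form $(a-c)\,d\log s+b\,dz$ is holomorphic and closed on both branches,
and its two pull--backs to $D$ agree. Hence it is $dh$ with $h\in\Ocal_V$, and
the original form is a section of $\Zcal$.

Conversely, adding $c\,d\log s$ amounts to changing $\epsilon$. Adding $dh$
amounts to applying the symplectic automorphism of $M_{n+1}$ given by $t^{n+1}$
times the Hamiltonian vector field of an extension of $\pm h$. Both operations
preserve admissibility.

\smallskip
\emph{Step 2. There is a compatible system of admissible deformations $W_n$,
$n\ge0$.}

By Step 1, the obstruction to lifting $W_n$ lies in $H^1(V,\Zcal)$. Its image in
$H^2(V^\circ)$ is zero, by Lemma \ref{lem:cech} and \eqref{eq:van}. So it
vanishes, by Lemma \ref{lem:obs}.

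If $W_n$ is invariant under $\iota$, which preserves $\sigma_t$, then $\iota$
acts affinely on the set of admissible liftings. This set is an affine space over
$H^0(V,\Zcal)$, so it contains a fixed point. We may thus take all the $W_n$ to
be invariant.

\smallskip
\emph{Step 3. For $W_1$ one has $\epsilon\ne0$ in every chart \eqref{eq:adm}.}

The class of $W_1$ in the line bundle $\mathcal Ext^1(\Omega_V,\Ocal_V)|_D$ is
locally the constant $\epsilon/t$ times a generator. As $D$ is connected, if
$\epsilon=0$ in one chart along $D$, then the same holds in all of them. In that
case let $Z$ be the complement in $V^+$ of the double curves other than $D$. The
branches $\{y=w=0\}$ glue with $W_1|_{V^+\cap V^\circ}$ to a Lagrangian
deformation of $Z$ in $M_1$. Lemma \ref{lem:cech}, with $n=0$, gives
$f^*\xi|_Z=0$. This contradicts $f^*\xi\cdot D\ne0$.

\smallskip
\emph{Step 4. Convergence.}

The $W_n$ give a formal section of the relative Douady space of $\Mcal/\DD$
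\cite{Po}, or of its $\iota$--fixed subspace. By Artin's theorem \cite{Ar}, there
is a holomorphic section which agrees with it modulo $t^2$. This is a proper flat
family $\Xcal\subset\Mcal$ extending $W_1$.

By Step 3, $\Xcal$ is smooth along $V$. So, after shrinking $\DD$, it is a
smoothing. The maps $f_t:X_t\subset M_t\to A_t$ are immersions. They are
Lagrangian because
\[
\int_{X_t}f_t^*(\sigma_t\wedge\bar\sigma_t)
=\int_A\sigma_t\wedge\bar\sigma_t\wedge\zeta=0.\qedhere
\]
\end{proof}

\section{Construction of the new surfaces}\label{sec:new}

\subsection{The reducible surfaces}
Let $C$ be a smooth curve of genus $2$. Let $\Sigma\subset\operatorname{Aut}(C)$
be a set of $k$ elements, containing the identity, such that
\begin{equation}\label{eq:sigma}
\gamma^{-1}\gamma'\ \text{ has eigenvalues }e^{\pm\pi i/3}\text{ on }H^0(C,K_C),
\quad\text{for all }\gamma\ne\gamma'\text{ in }\Sigma .
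\end{equation}
The Lefschetz number of $\gamma^{-1}\gamma'$ is then $0$, so the graphs
$D_\gamma\subset C\times C$ of the elements of $\Sigma$ are pairwise disjoint.

\begin{lem}
Such a pair $(C,\Sigma)$ exists for $k=1,2,3$.
\end{lem}

\begin{proof}
The binary tetrahedral group $G\subset SU(2)$ leaves the sextic $uv(u^4-v^4)$
invariant. So it acts on the curve $w^2=uv(u^4-v^4)$ in $\PP(1,1,3)$, fixing the
coordinate $w$. The holomorphic $1$--forms are the products of $(u\,dv-v\,du)/w$
with the linear forms in $u,v$, so $G$ acts on them by its standard
representation. Viewed as a group of unit quaternions, $G$ contains
\[
1,\qquad\tfrac12(1+\mathbf i+\mathbf j+\mathbf k),\qquad
\tfrac12(1+\mathbf i+\mathbf j-\mathbf k).
\]
Any two of these have scalar product $1/2$, so their quotient has trace $1$ and
determinant $1$. Take for $\Sigma$ the first $k$ of them.
\end{proof}

Embed $C$ in its Jacobian $B$ by means of a Weierstrass point, and let
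$\theta\in H^2(B)$ be its class. Every automorphism of $C$ extends to an affine
automorphism of $B$, which preserves $\theta$ and commutes with $-1$. Set
\[
A=B\times B,\qquad\sigma=p_1^*\omega-p_2^*\omega,
\]
where $p_1,p_2$ are the projections and $\omega\neq0$ is a holomorphic $2$--form
on $B$. The surface $V_0=C\times C\subset A$ is Lagrangian. So is the graph
$B_\gamma\subset A$ of each $\gamma\in\Sigma$, because $\gamma^*\omega=\omega$.
One has $V_0\cap B_\gamma=D_\gamma$, and along this curve the tangent planes of
the two surfaces meet in a line.

Let $V$ be the normal crossing surface obtained from the disjoint union of $V_0$
and the $B_\gamma$ by gluing along the curves $D_\gamma$. The natural map
$f:V\to A$ is a Lagrangian immersion, and $-1$ lifts to an involution $\iota$ of
$V$. Note that the $B_\gamma$ are disjoint in $V$, although they meet in $A$.

Since $H^1(B_\gamma)\cong H^1(D_\gamma)$, condition \eqref{eq:inj} holds and
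\begin{equation}\label{eq:h1}
H^1(A)\cong H^1(V)\cong H^1(V_0).
\end{equation}
The sheaf $\omega_V$ restricts to $K_{V_0}+\sum D_\gamma$ on $V_0$, and to
$\Ocal_B(C)$ on $B_\gamma\cong B$. On $V_0$ one has $D_\gamma^2=-2$ and
$K_{V_0}\cdot D_\gamma=4$. So $\omega_V$ is ample, and
\begin{equation}\label{eq:inv}
K_V^2=(8+6k)+2k=8(k+1),\qquad\chi(\Ocal_V)=k+1 .
\end{equation}

For $\gamma\in\Sigma$, let $d_\gamma:A\to B$ be the map
$(x,y)\mapsto y-\gamma(x)$, and put
\[
\xi_\gamma=d_\gamma^*\theta-\tfrac12(p_1^*\theta+p_2^*\theta)\in H^{1,1}(A).
\]

\begin{lem}\label{lem:xi}
The class $\xi_\gamma$ restricts to $D_\gamma$ on $V_0$, to $-D_\gamma$ on
$B_\gamma$, and to $0$ on $B_{\gamma'}$ for $\gamma'\ne\gamma$.
\end{lem}

\begin{proof}
Let $F_1,F_2$ be the fibres of the projections of $C\times C$, so that
$p_i^*\theta|_{V_0}=2F_i$. In genus $2$ the difference map pulls $\theta$ back to
$F_1+F_2+\Delta$. Applying $\gamma\times\mathrm{id}$ gives
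$d_\gamma^*\theta|_{V_0}=F_1+F_2+D_\gamma$, which proves the first assertion.

On each $B_{\gamma'}\cong B$, both $p_i^*\theta$ restrict to $\theta$. The map
$d_\gamma$ is constant on $B_\gamma$, which proves the second assertion.

For $\gamma'\ne\gamma$ put $h=\gamma^{-1}\gamma'$. By \eqref{eq:sigma}, the
linear parts satisfy $h-1=h^2$, hence $\gamma'-\gamma=\gamma h^2$. So
$d_\gamma|_{B_{\gamma'}}$ has the same linear part as an automorphism of $C$. It
therefore pulls $\theta$ back to $\theta$, which proves the third assertion.
\end{proof}

\subsection{Smoothing and moduli}
By Lemma \ref{lem:xi}, the class $\xi=\sum\xi_\gamma$ vanishes on $V^\circ$ and
has degree $-2$ on every double curve. Proposition \ref{prop:smooth} gives a
smoothing $\Xcal$ of $V$ to which $\iota$ extends. It is projective, because
$\omega_V$ is ample. From now on $S=X_t$, with $t\ne0$ small.

\begin{thm}\label{thm:exist}
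The surface $S$ has ample canonical class and
\[
q=4,\qquad p_g=k+4,\qquad K^2=8(k+1).
\]
Its Albanese map is a Lagrangian immersion. The kernel of $\varphi_S$ is spanned
by a form of rank $4$, so $S$ is non--fibred. For $k=1,2,3$ respectively,
$\ker\psi_S$ has dimension $6,5,5$, and the Kuranishi space of $S$ is smooth of
dimension $4,3,3$.
\end{thm}

\begin{proof}
By \eqref{eq:h1} and Lemma \ref{lem:top}, $f_t^*$ is an isomorphism on $H^1$. So
$q=4$, and $f_t$ is the Albanese map followed by an isogeny. The other invariants
are given by \eqref{eq:inv}.

We may identify $\ker\psi_S$ with the kernel $T$ of $H^2(A)\to H^2(S)$. By Lemma
\ref{lem:xi} and \eqref{eq:inj}, the $f^*\xi_\gamma$ are the classes $\ell_i$ of
Lemma \ref{lem:top}. Hence
\[
T=T_0\oplus\bigoplus_{\gamma\in\Sigma}\CC\xi_\gamma,\qquad
T_0=\ker\big(H^2(A)\to H^2(V)\big).
\]
A class vanishes on $V_0$ if and only if it is $p_1^*\eta+p_2^*\eta'$ with
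$\eta\cdot\theta=\eta'\cdot\theta=0$. It then vanishes on $B_\gamma$ if and only
if $\eta+\gamma^*\eta'=0$. As $\Sigma$ contains the identity,
\[
T_0=\{p_1^*\eta-p_2^*\eta\ :\ \eta\cdot\theta=0,\ \gamma^*\eta=\eta\text{ for
all }\gamma\in\Sigma\}.
\]

The elements of $\Sigma$ act through $SU(2)$. The action is trivial on
$H^{2,0}(B)\oplus H^{0,2}(B)$, and it is the adjoint representation on the
primitive part of $H^{1,1}(B)$. In the latter, the invariants have dimension $3$
if $k=1$ and $1$ if $k=2$. If $\Sigma=\{1,\gamma,\gamma'\}$, then $\gamma$ and
$\gamma'$ do not commute: otherwise $\gamma'=\gamma^{-1}$, and
$\gamma^{-1}\gamma'$ would have trace $-1$. So for $k=3$ there are no invariants.
Thus $\dim T_0=5,3,2$ and $\dim T=6,5,5$.

The space $T$ is a Hodge substructure of $H^2(A_t)$ for every $t$, including
$t=0$, so its Hodge numbers are constant. At $t=0$ its $(2,0)$--part is
$\CC\sigma$. Therefore $\ker\varphi_S=\CC\sigma_t$, and
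$T^{1,1}=T\cap H^{1,1}(A_t)$ has dimension $4,3,3$.

Contraction with $\sigma_t$ gives an exact sequence
\[
0\to T_S\to f_t^*T_{A_t}\to\Omega_S\to0,
\]
and the last map is bijective on global sections. Moreover
$H^1(S,f_t^*T_{A_t})\cong H^1(A_t,T_{A_t})\cong H^{1,1}(A_t)$. So
\[
H^1(S,T_S)\cong\ker\big(H^{1,1}(A_t)\to H^{1,1}(S)\big)=T^{1,1}.
\]
Now apply Proposition \ref{prop:smooth} to the smooth surface $S$ and an
arbitrary element of $T^{1,1}$. It shows that every vector of $H^1(S,T_S)$ is the
Kodaira--Spencer class of a deformation over a disc. Hence the Kuranishi space is
smooth.
\end{proof}

\begin{cor}\label{cor:new}
Let $k=2$ or $3$. Then $S$ is not homotopy equivalent to an \'etale cover of a
Schoen surface, and its universal cover is not the bidisk.
\end{cor}

\begin{proof}
A Schoen surface has $b_1=8$ and $b_2=22$. So for it, and for each of its finite
\'etale covers, the kernel of $\psi$ has dimension at least $6$.

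Suppose that $S$ is covered by the bidisk. Since $q>0$, by \cite{MS} it is a free
quotient $(C_1\times C_2)/\Gamma$ of a product of curves. If $\Gamma$ preserves
the factors, then the genera of the curves $C_i/\Gamma$ add up to $4$, and $S$
has a pencil of genus $\ge2$. If not, then $H^0(S,\Omega_S)$ projects injectively
to each $H^0(C_i,K_{C_i})$, and so $\varphi_S$ is injective. Both cases
contradict Theorem \ref{thm:exist}.
\end{proof}

\subsection{The canonical map}
Put $Y=S/\iota$.

\begin{thm}\label{thm:can}
The surface $Y$ has $36+4k$ nodes and no other singularity, and
\[
q(Y)=0,\qquad p_g(Y)=k+4,\qquad K_Y^2=4(k+1).
\]
The canonical map of $S$ is the quotient map $S\to Y$ followed by the canonical
map of $Y$, which is a finite morphism, birational onto its image. For $k=2$ it
is an isomorphism of $Y$ onto a complete intersection of type $(2,2,3)$ in
$\PP^5$.
\end{thm}

\begin{proof}
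We have $h^1(\Ocal_V)=4$, hence $h^0(\omega_V)=k+4$. So $H^0(V,\omega_V)$ is the
direct sum of the spaces of holomorphic $2$--forms on the components, and $\iota$
acts trivially on it. As $h^0(\omega_{X_t})$ is constant, $\iota$ also acts
trivially on $H^0(S,K_S)$.

Since $f_t\circ\iota=-f_t$ and $f_t$ is an immersion, $\iota$ acts as $-1$ on
$H^0(S,\Omega_S)$ and on the tangent plane at each fixed point. The fixed points
are therefore isolated, and by the holomorphic Lefschetz formula there are
$4(1+4+p_g)=36+4k$ of them. This gives the singularities and the invariants of
$Y$, and shows that the canonical map of $S$ factors through that of $Y$.

To bound the degree we follow \cite[\S3]{CMR} and use
$\Lcal=\omega_{\Xcal/\DD}(V_0)$. This bundle restricts to $K_S$ on $S$, to
$K_{V_0}$ on $V_0$, and to $\Ocal_B(2C)$ on $B_\gamma$. The restriction maps
\[
H^0(V_0,K_{V_0})\to H^0(D_\gamma,2K_{D_\gamma})\leftarrow
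H^0(B_\gamma,\Ocal_B(2C))
\]
are both surjective, with kernel of dimension one. Hence
$h^0(V,\Lcal|_V)=k+4=p_g(S)$, so all the sections of $\Lcal|_V$ extend to
$\Xcal$. These sections also cut the complete linear system on each component,
and these systems are ample and base point free. We thus get a finite morphism
$\Phi:\Xcal\to\PP^{k+3}\times\DD$, which restricts to the canonical map on $S$.

There is a section of $\Lcal|_V$ which is non--zero on $B_\gamma$ and vanishes on
all the other components. So the fibre of $\Phi$ through a general point of
$B_\gamma$ is a fibre of the Kummer map of $B$, and has length $2$. By
semicontinuity, the canonical map of $S$ has degree at most $2$. Therefore the
canonical map of $Y$ is birational onto its image $\bar Y$, which has degree
$4(k+1)$.

Now let $k=2$. The image of $\varphi_S$ has dimension $5$. It defines the Gauss
map of $f_t$, with values in the Lagrangian Grassmannian, which is a smooth
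quadric in $\PP^4$. So $\bar Y$ lies on a quadric $Q_1\subset\PP^5$ of rank $5$.
Riemann--Roch gives
\[
h^0(Y,2K_Y)=19,\qquad h^0(Y,3K_Y)=43.
\]
Since $h^0(\PP^5,\Ocal(2))=21$, there is a second quadric $Q_2\supset\bar Y$. The
homogeneous coordinate ring of $Q_1$ is factorial and $\bar Y$ lies in no
hyperplane, so $Q_1\cap Q_2$ is an integral threefold. Its coordinate ring has
dimension $56-12=44$ in degree $3$. Hence some cubic contains $\bar Y$ but not
$Q_1\cap Q_2$. The resulting complete intersection is Cohen--Macaulay of degree
$12=\deg\bar Y$, so it is equal to $\bar Y$.

Finally, $\omega_{\bar Y}=\Ocal(1)$ pulls back to $\omega_Y$. By duality for the
finite birational morphism $Y\to\bar Y$, the conductor is an ideal of $\Ocal_Y$
isomorphic to $\Ocal_Y$. It is therefore the unit ideal, and $Y\cong\bar Y$.
\end{proof}

\begin{rem}
If each node imposed an independent condition, $Y$ would be expected to have
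$10\chi(\Ocal_Y)-2K_Y^2-(36+4k)=6-2k$ moduli. For $k=1$ this is the actual number
of moduli, and it is the count used in \cite{CMR}. For $k=2,3$ it gives $2$ and
$0$, whereas the actual number is $3$.
\end{rem}

\begin{rem}
No genus $2$ curve has four automorphisms with pairwise disjoint graphs, so the
construction stops at $k=3$. Indeed, we may assume that one of them is the
identity. By the holomorphic Lefschetz formula, disjointness implies
\eqref{eq:sigma}. So we would have four unit quaternions with pairwise scalar
products $1/2$, whose Gram determinant is $5/16$. The group they generate has
rational traces, since it acts on $H^1(C,\QQ)$. Its rational span is then a
quaternion algebra over $\QQ$, with these four elements as a basis. But the norm
form of such an algebra has square discriminant.
\end{rem}

\end{document}
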